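\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Go}{\mathring{\Gamma}}
\newcommand{\Ao}{\mathring{A}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\bf\Large Necessary and Sufficient Conditions for Reducibility\\[0.7ex] of the Fermi Surface of Bilayer Quantum Graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2ex}
\centerline{\parbox{0.9\textwidth}{
{\bf Abstract.}
Shipman proved that two copies of a periodic quantum graph, joined by edges whose potentials lie in one asymmetry class, have a reducible Fermi surface. This article weakens that hypothesis and proves two converses. For a bipartite layer, the dispersion function factors as soon as certain points of the plane, one for each vertex, are collinear; a single asymmetry class is the case of a vertical line. For equilateral Cayley graphs of $\ZZ^n$ and for graphene, with any period, this collinearity is shown to be the exact condition for reducibility. The result holds for all potentials and all Robin constants, provided that the edge length avoids a finite set of rational numbers. For an arbitrary connected layer and generic connecting potentials in prescribed classes, the Fermi surface is reducible if and only if the classes coincide or the layer depends on the wavevector through a single composite variable.
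}}

\vspace{3ex}
\hrule

\section{Introduction}

At a fixed energy $\lambda$, the Floquet multipliers $z=(e^{ik_1},\dots,e^{ik_n})$ admitted by a periodic quantum graph form the zero set of a Laurent polynomial $D(\lambda,z)$. This set is the Fermi, or Floquet, surface, and it is called reducible when $D(\lambda,\cdot)$ is a product of two Laurent polynomials that are not monomials. Reducibility matters in spectral theory because of the work of Kuchment and Vainberg~\cite{KV}, in which irreducibility prevents a local defect from producing an embedded eigenfunction of unbounded support.

A bilayer graph consists of two copies of a periodic layer and an edge joining the two copies of each vertex $v$. Shipman~\cite{S} attached to the potential on this edge an entire function $a_v(\lambda)$, its A-function, which determines its asymmetry class. His main theorem says that the Fermi surface is reducible if all the $a_v$ coincide. He also proved reducibility, with no condition on the $a_v$, for bipartite layers with two vertices per period. Fisher, Li, and Shipman~\cite{FLS} extended the latter result to multi-layer graphs for which $D$ is a polynomial in one composite variable $\zeta(z)$. All of these conditions are sufficient ones. In~\cite{S}, irreducibility is expected to be typical when the classes differ, and this is verified for one graph with two vertices per period.

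More is known about irreducibility for discrete operators. It has been established for the Fermi surface of scalar Schr\"odinger operators on $\ZZ^n$~\cite{GKT,Liu}, for some other lattices~\cite{FLM}, and for planar graphs with two vertices per period~\cite{LS}. For general graphs, Faust and Liu~\cite{FL} and D.~Li~\cite{Li} characterized generic irreducibility of the Bloch variety, in which $\lambda$ is one of the variables. That property does not imply irreducibility at fixed energy. Moreover, the potentials of a bilayer are not generic in the sense of these works, since the two layers are identical.

This article establishes the following results for connected layers with $n\geq2$ directions of periodicity.

\begin{enumerate}
\item {\slshape Collinear coupling.} On a bipartite layer with any number of vertices, the equality of the $a_v$ can be replaced by the collinearity of points $(a_v,\pm h_v)$, where $h_v$ is defined in~(\ref{Bv}). This is Theorem~\ref{thm:collinear}. It contains both factorizations of~\cite{S} and gives new ones, such as bilayer Kekul\'e graphene.

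\item {\slshape Lattices with arbitrary potentials.} For square, cubic, triangular, and hexagonal lattices, among others, and for every period, the Fermi surface has exactly two components if the coupling is collinear and is irreducible otherwise, apart from a discrete set of energies. This is the main result, Theorem~\ref{thm:main}. It assumes no genericity of the potentials. For each lattice and period, it leaves at most finitely many rational edge lengths undecided.

\item {\slshape Arbitrary layers with generic connecting potentials.} If the layer is fixed and each connecting potential ranges over a prescribed asymmetry class, then a common class and a composite variable are the only causes of reducibility that persist on an open set. This is Theorem~\ref{thm:generic}. It proves the generic irreducibility expected in~\cite{S} and identifies all exceptions to it.
\end{enumerate}

Section~\ref{sec:edge} shows how much a potential can vary within its asymmetry class. Section~\ref{sec:bilayer} describes the dispersion function and the algebra needed to count its factors. Sections~\ref{sec:collinear}, \ref{sec:lattice}, and~\ref{sec:general} prove the three results in turn.

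\section{A single edge and its asymmetry class}\label{sec:edge}

Let $q$ be a real square-integrable potential on an edge $[0,L]$. Consider the solutions of $-u''+qu=\lambda u$ with Cauchy data $(1,0)$ and $(0,1)$ at $0$. Denote their values at $L$ by $c(\lambda)$ and $s(\lambda)$, and the derivative of the second at $L$ by $s'(\lambda)$. As in~\cite{S}, put
\[
 a=\tfrac12(c-s'),\qquad b=\tfrac12(c+s'),\qquad
 N(a)=\begin{bmatrix}-a&1\\1&a\end{bmatrix}.
\]
The Dirichlet-to-Neumann matrix of the edge is $s^{-1}(-bI+N(a))$. An {\em asymmetry class} is the set of all potentials on $[0,1]$ having a given function $a$; it carries the $L^2$ topology. The matrices $N(a_1)$ and $N(a_2)$ commute only if $a_1=a_2$.

The following facts are standard~\cite{FY,PT}. For real $k\to\infty$,
\begin{equation}\label{asymp}
 c(k^2),\ s'(k^2)=\cos kL+O(k^{-1}),\qquad k\,s(k^2)=\sin kL+O(k^{-1}).
\end{equation}
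Let $L=1$, and let $\mu_1<\mu_2<\cdots$ be the Dirichlet eigenvalues. They determine $\int q$, and
\begin{equation}\label{sb}
 s(\lambda)=\prod_{j\ge1}\frac{\mu_j-\lambda}{j^2\pi^2},\qquad
 b(k^2)=\cos k+\frac{\sin k}{2k}\int_0^1\! q+O\big(|k|^{-2}e^{|\mathrm{Im}\,k|}\big).
\end{equation}
On the circles $|k|=(j+\frac12)\pi$ with $j$ large, $|s(k^2)|\geq C|k|^{-1}e^{|\mathrm{Im}\,k|}$ with $C>0$. At $\mu_j$ one has $cs'=1$ and $(-1)^js'>0$, so that
\begin{equation}\label{bmu}
 b(\mu_j)=(-1)^j\sqrt{1+a(\mu_j)^2}.
\end{equation}

Brown, Schmidt, Shipman, and Wood~\cite{BSSW} proved that each asymmetry class contains exactly one potential for each Dirichlet spectral sequence, that is, for each strictly increasing sequence $j^2\pi^2+\mathrm{const}+\sigma_j$ with $(\sigma_j)\in\ell^2$. They also proved that this potential depends continuously on the sequence. Thus one can move a single Dirichlet eigenvalue without leaving the class. The next lemma is used only in section~\ref{sec:general}.

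\begin{lemma}\label{lem:arc}
For $\tau<\mu_2$, let $q_\tau$ be the potential in the class of $q$ with Dirichlet spectrum $\tau,\mu_2,\mu_3,\dots$. If $s(\lambda_0)\neq0$, then the points $(s_\tau(\lambda_0),b_\tau(\lambda_0))$, with $\tau$ in any open interval, are Zariski dense in~$\CC^2$.
\end{lemma}

\begin{proof}
Put $s_1(\lambda)=s(\lambda)/(\mu_1-\lambda)$, so that $s_\tau=(\tau-\lambda)s_1$. By~(\ref{bmu}), the function $(b_\tau-b)/s_1$ is entire. Since $q_\tau$ and $q$ have the same mean, (\ref{sb}) shows that it is $O(|\lambda|^{1/2})$ on the circles above, and so it is constant. Evaluation at $\lambda=\tau$ gives
\[
 b_\tau(\lambda)=b(\lambda)-\omega(\tau)s_1(\lambda),\qquad
 \omega(\tau)=\frac{b(\tau)+\sqrt{1+a(\tau)^2}}{s_1(\tau)}.
\]
Hence $(s_\tau(\lambda_0),b_\tau(\lambda_0))$ is an invertible affine function of $(\tau,\omega(\tau))$. The function $\omega$ is meromorphic near the real line, and by~(\ref{bmu}) it has a pole at $\mu_j$ for every even $j$. A polynomial relation between $\tau$ and $\omega(\tau)$ would continue along the whole line and would allow only finitely many poles.
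\end{proof}

\section{Bilayer quantum graphs: The dispersion function}\label{sec:bilayer}

\subsection{Reduction to a matrix}

The layer $\Go$ is a connected metric graph without loops or multiple edges, on which a group $\Pi\cong\ZZ^n$, $n\ge2$, acts freely with finite quotient. Its operator $\Ao$ acts by $-d^2/dx^2+q_e$ on each edge $e$, with continuity and the Robin condition $\sum_eu_e'(v)=\alpha_vu(v)$ at each vertex. The bilayer $(\Gamma,A)$ is formed by joining the two copies of each vertex $v$ by an edge of length $1$ with potential $q_v$, directed from the first layer to the second. The constant $\alpha_v$ is retained at both copies. All data are real and $\Pi$-periodic, and all potentials are square integrable. The spectral functions of $q_v$ are written $s_v$, $a_v$, $b_v$, and $\sigma_D$ is the discrete set of Dirichlet eigenvalues of all the edges.

Let $W$ be the vertex set of a fundamental domain of $\Go$. For $v,v'\in W$ and $\lambda\notin\sigma_D$, put
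\[
 H_{vv'}(\lambda,z)=\sum_{g\in\Pi:\ e=\{v,gv'\}\text{ is an edge}}\frac{z^g}{s_e(\lambda)}
\]
and
\begin{equation}\label{Bv}
 B_v=\frac{h_vI+N(a_v)}{s_v},\qquad
 h_v=-b_v-s_v\Big(\alpha_v+\sum_{e}\frac{c_e}{s_e}\Big),
\end{equation}
where the last sum runs over the edges of the layer directed away from $v$. The dispersion function of~\cite[\S3]{S}, with the two copies of each vertex listed together, is
\begin{equation}\label{D}
 D(\lambda,z)=\det\Big(H(\lambda,z)\otimes I_2+\bigoplus_{v\in W}B_v(\lambda)\Big).
\end{equation}
It does not vanish identically, because $A$ is self-adjoint.

\subsection{Counting components}

The units of the ring $\CC[z^\pm]$ are the nonzero monomials. Write $\nu(f)$ for the number of irreducible factors of $f$, counted with multiplicity, and $\Ll(P)$ for the space of Laurent polynomials with exponents in a polytope $P$. A nonconstant rational function is {\em indecomposable} if it is not of the form $\Psi(\xi)$, with $\xi$ rational and $\Psi$ a rational function of one variable of degree at least $2$. Four classical facts will be used~\cite{Sch,Bo}. In them, $\Bbbk$ is an algebraically closed field of characteristic zero.

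\begin{itemize}
\item[(F1)] (Ostrowski) The Newton polytope of a product is the Minkowski sum of the Newton polytopes of the factors.
\item[(F2)] (Generalized L\"uroth theorem) A field between $\Bbbk$ and $\Bbbk(z)$ of transcendence degree one is generated by one element.
\item[(F3)] (Bertini--Krull) Every nonconstant element of $\Bbbk(z)$ is a rational function of an indecomposable one. If $f/g$ is indecomposable and in lowest terms, then $f-tg$ is irreducible over the algebraic closure of $\Bbbk(t)$, and it is irreducible over $\Bbbk$ for all but finitely many values $t\in\Bbbk$.
\item[(F4)] (Bertini--Noether) If $F\in\CC[x][z^\pm]$ is irreducible over the algebraic closure of $\CC(x)$, then $F(x,\cdot)$ is irreducible for all $x$ in a nonempty Zariski-open set.
\end{itemize}

Let $P_A$ be the convex hull of those exponents of $z$ whose coefficients in $D$ do not vanish identically in $\lambda$. Call $\lambda\notin\sigma_D$ {\em regular} if $D(\lambda,\cdot)$ has Newton polytope $P_A$. All energies outside a discrete set are regular. Define
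\[
 \nu(A)=\min\{\nu(D(\lambda,\cdot)):\lambda\text{ is regular}\}.
\]
The next lemma justifies calling this the number of components of the Fermi surface. The use of projective multiplication maps in its proof follows~\cite{FL}.

\begin{lemma}\label{lem:closed}
Among Laurent polynomials with a given Newton polytope $P$, the condition $\nu(f)\geq l$ is Zariski closed. Consequently, $\nu(D(\lambda,\cdot))=\nu(A)$ for all $\lambda$ outside a discrete set.
\end{lemma}

\begin{proof}
Up to translation, there are finitely many decompositions $P=P_1+\dots+P_l$ into lattice polytopes that are not points. For each of them, the multiplication map $\prod_i\mathbb P\Ll(P_i)\to\mathbb P\Ll(P)$ has closed image. By (F1), a polynomial with Newton polytope $P$ lies in one of these images exactly when $\nu(f)\ge l$. For $P=P_A$ and $l=\nu(A)+1$, some equation of this closed set, evaluated at $D(\lambda,\cdot)$, is a nonzero meromorphic function of $\lambda$.
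\end{proof}

\begin{lemma}\label{lem:generator}
Let $f_1,\dots,f_l$ be Laurent polynomials in a field $\CC(\xi)\subset\CC(z)$, and suppose that their exponents do not all lie on one line through the origin. Then $\CC(\xi)$ is generated by a Laurent polynomial $\zeta$ such that every $f_i$ belongs to $\CC[\zeta]$.
\end{lemma}

\begin{proof}
Write $\xi=f/g$ in lowest terms, and write each $f_i$ as a quotient of coprime binary forms in $f$ and $g$ of equal degree. Non-proportional linear forms in $f$ and $g$ are coprime in $\CC[z^\pm]$, so every linear factor of a denominator is a monomial. If two non-proportional factors occurred, $\CC(\xi)$ would be generated by a monomial, and all the exponents would lie on a line through the origin. Thus all denominators are powers of one linear form $\ell$. Take $\zeta=\ell'/\ell$, where $\ell'$ is a linear form independent of $\ell$.
\end{proof}

\section{Collinear coupling: Reducibility for bipartite layers}\label{sec:collinear}

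A {\em coloring} of the layer is a $\Pi$-periodic function $\chi_v=\pm1$ that takes opposite values at the two ends of each edge. If one exists, it is unique up to sign.

\begin{definition}
The coupling is {\em collinear at $\lambda$} if the numbers $a_v(\lambda)$ are all equal, or if the layer has a coloring and the points
\[
 \big(a_v(\lambda),\ \chi_vh_v(\lambda)\big),\qquad v\in W,
\]
lie on one affine line in $\CC^2$. It is {\em collinear} if this holds for every $\lambda\notin\sigma_D$.
\end{definition}

The condition is expressed by the vanishing of meromorphic functions. A coupling that is not collinear is therefore collinear only at a discrete set of energies.

\begin{theorem}\label{thm:collinear}
If the coupling is collinear at $\lambda\notin\sigma_D$, then there are diagonal matrices $X^+$ and $X^-$, independent of $z$, such that
\begin{equation}\label{factor}
 D(\lambda,z)=\det\big(H(\lambda,z)+X^+\big)\,\det\big(H(\lambda,z)+X^-\big).
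\end{equation}
\end{theorem}

\begin{proof}
If the $a_v(\lambda)$ are equal, one similarity makes all the $B_v$ triangular, and (\ref{factor}) follows; this is the case treated in~\cite{S}. Suppose then that there is a coloring. Put
\[
 J=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\qquad C_v=\chi_vh_vI+N(a_v).
\]
Collinearity means that the $C_v$ lie in a proper subspace of the space of symmetric $2\times2$ matrices. Since a binary quadratic form is a product of linear forms, every nonzero linear functional on this space has the form $C\mapsto\psi^tC\phi$, with nonzero $\phi,\psi\in\CC^2$. Now $C_v=s_vB_v$ if $\chi_v=1$, and $C_v=-s_vJ^tB_vJ$ if $\chi_v=-1$. Collinearity at $\lambda$ is thus equivalent to the existence of nonzero $\phi$ and $\psi$ with
\begin{equation}\label{phipsi}
 \psi^tB_v\phi=0\quad(\chi_v=1),\qquad (J\phi)^tB_v(J\psi)=0\quad(\chi_v=-1).
\end{equation}
These equations say that $B_v\phi\in\CC J\psi$ in the first case and $B_vJ\psi\in\CC\phi$ in the second.

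Choose $U_1,U_{-1}\in SL_2(\CC)$ with first columns $\phi$ and $J\psi$. In~(\ref{D}), multiply block column $v$ on the right by $U_{\chi_v}$ and block row $v$ on the left by $U_{-\chi_v}^{-1}$. This does not change $H\otimes I_2$, because $H_{vv'}=0$ unless $\chi_{v'}=-\chi_v$. It makes every $B_v$ upper triangular. The diagonal entries of these triangular matrices form $X^+$ and $X^-$.
\end{proof}

Two points are always collinear, which accounts for the result of~\cite{S} on bipartite layers with two vertices per period.

\smallskip
{\bfseries\slshape Example: Kekul\'e graphene.}
Direct the edges of the hexagonal lattice from one color to the other, and choose a periodic perfect matching. Put one potential on the matched edges and another on the remaining edges. Let $\alpha_v$ and $q_v$ depend only on the color of $v$. Then $(a_v,\chi_vh_v)$ takes two values, so the coupling is collinear, whatever the two asymmetry classes are. The period can be arbitrarily large. For the Kekul\'e matching, the quotient of the layer is the complete bipartite graph $K_{3,3}$.

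\section{Coupling of lattices: The exact condition}\label{sec:lattice}

\subsection{Main theorem: Reducibility is equivalent to collinearity}

A {\em lattice} will mean one of the following graphs. Its vertex degree is denoted by $d$.
\begin{itemize}
\item[(C)] The Cayley graph of $\ZZ^n$, $n\ge2$, for a finite generating set $S=-S$ with $0\notin S$. The {\em standard} lattice has $S=\{\pm e_1,\dots,\pm e_n\}$.
\item[(H)] The hexagonal lattice. Its vertices are $(x,\pm)$, $x\in\ZZ^2$, and $(x,+)$ is adjacent to $(x,-)$, $(x+e_1,-)$, and $(x+e_2,-)$. In this case, put $S=\{\pm e_1,\pm e_2,\pm(e_1-e_2)\}$.
\end{itemize}
The period group $\Pi$ is any subgroup of $\ZZ^n$ of finite index $r$.

\begin{theorem}\label{thm:main}
For each lattice and each $\Pi$, there is a finite set $\mathcal E$ of rational numbers with the following property. Let all edges of the layer have length $L\notin\mathcal E$. Let the layer potentials, the connecting potentials, and the Robin constants be arbitrary and $\Pi$-periodic.
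\begin{enumerate}
\item If the coupling is collinear, the Fermi surface is reducible for every $\lambda\notin\sigma_D$. Outside a discrete set of energies, it has exactly two components, and they are distinct.
\item If the coupling is not collinear, the Fermi surface is irreducible outside a discrete set of energies.
\end{enumerate}
For the standard lattice with $r$ odd, one can take $1\notin\mathcal E$.
\end{theorem}

When there is no coloring, the theorem says that the hypothesis of a single asymmetry class in~\cite{S} is necessary. This applies to the triangular lattice, and to the square lattice with an odd period.

The proof takes place at high energies, where $D$ approaches a product of two irreducible polynomials belonging to the free lattice. A failure of collinearity perturbs this product, and a Fourier coefficient of the perturbation joins the two components at a point where they cross. That Fourier coefficients open the crossings of a free Fermi curve is familiar from the scalar theory~\cite{GKT}. The treatment of high energies through a torus of phases goes back to Barra and Gaspard~\cite{BG}.

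\subsection{The free lattice}

Put $P_0=r\cdot\mathrm{conv}(S)$.

\begin{lemma}\label{lem:newton}
For any nonzero edge weights in $H$, any diagonal matrix $X$, and any matrices $B_v$, the Newton polytope of $\det(H+X)$ is $P_0$, and that of the determinant in~(\ref{D}) is $2P_0$.
\end{lemma}

\begin{proof}
A term of $\det(H+X)$ assigns to each vertex either a step along an edge or no step, and its exponent is the total displacement. In case (C), there are at most $r$ steps, each in $S$. In case (H), there are equally many steps from each color to the other, and they form at most $r$ pairs with displacement in $S\cup\{0\}$. So the exponent lies in $P_0$. A vertex $rg$ of $P_0$ is attained only if all $r$ steps, or pairs of steps, have displacement $g$. This determines exactly one term, whose coefficient is a product of edge weights, up to sign. For~(\ref{D}), the same argument applies with $2r$ in place of~$r$.
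\end{proof}

In particular, every $\lambda\notin\sigma_D$ is regular, and neither factor in~(\ref{factor}) is a unit.

Let $\Delta(z)$ be the matrix $H$ with all weights equal to $1$. Define
\[
 \Rr=\{\rho\in(\CC^*)^n:\rho^g=1\text{ for all }g\in\Pi\},\qquad \eps(w)=\sum_{g\in S}w^g .
\]
For $w\in(\CC^*)^n$, let $z$ be given by $z^g=w^g$, $g\in\Pi$. This identifies $\CC[z^\pm]$ with the $\Rr$-invariant part of $\CC[w^\pm]$. The Floquet functions with multiplier $z$ split into $r$ {\em sectors}, consisting of the plane waves $(\rho w)^x$, $\rho\in\Rr$. On the sector $w$, the matrix $\Delta(z)$ acts by $\eps(w)$ in case (C). In case (H), it acts by
\[
 \begin{bmatrix}0&p\\p^*&0\end{bmatrix},\qquad p=1+w_1+w_2,\quad p^*=1+w_1^{-1}+w_2^{-1},\quad pp^*=3+\eps .
\]
Put $\eta(E)=E$ in case (C) and $\eta(E)=E^2-3$ in case (H). Then
\begin{equation}\label{free}
 \det(\Delta(z)-E)=\pm\prod_{\rho\in\Rr}\big(\eps(\rho w)-\eta(E)\big).
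\end{equation}

\begin{lemma}\label{lem:free}
\begin{enumerate}
\item For all but finitely many $E$, the polynomial~(\ref{free}) is irreducible in $\CC[z^\pm]$. Two of these irreducible polynomials with different values of $|\eta(E)|$ are coprime.
\item For $\rho\in\Rr\setminus\{1\}$, the functions $\eps(w)$ and $\eps(\rho w)$ are algebraically independent, except in case (C) when $x\mapsto\rho^x$ is a coloring.
\end{enumerate}
\end{lemma}

\begin{proof}
First, $\eps$ is indecomposable. Otherwise, by Lemma~\ref{lem:generator}, it is a polynomial of degree $l\geq2$ in a Laurent polynomial. Its part supported on an edge of $\mathrm{conv}(S)$ is then an $l$-th power. After division by a monomial, this gives an identity of polynomials in one variable,
\[
 1+t^j+\cdots=(1+t^j/l+\cdots)^l,
\]
in which all coefficients on the left are $0$ or $1$. The reciprocals of the roots are algebraic integers. Hence $1/l$ is an algebraic integer, which is false.

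By (F3), the factors in~(\ref{free}) are irreducible in $\CC[w^\pm]$ for all but finitely many $\eta$. They have the same Newton polytope and the same constant term, so for $\eta\ne0$ no two are associates. The group $\Rr$ permutes them transitively, so an $\Rr$-invariant divisor contains all of them or none. (This orbit argument is also used in~\cite{Liu,FLM}.) If $\eps(w)-\eta$ and $\eps(\rho w)-\eta'$ are associates, then they differ by a constant factor of modulus one, and $|\eta|=|\eta'|$. This proves part (1).

If $\eps(w)$ and $\eps(\rho w)$ are dependent, then by (F2) and Lemma~\ref{lem:generator} they are polynomials in one $\zeta$. Both have degree one, being indecomposable. Thus $\rho^g$ has the same value for all $g\in S$, and this value is $\pm1$ because $S=-S$. The value $1$ gives $\rho=1$. The value $-1$ gives a coloring in case (C) and is impossible in case (H).
\end{proof}

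For real $E_+$ and $E_-$, put $D_\pm=\det(\Delta-E_\pm)$. For $\vartheta\in\RR^W$, regarded as a diagonal matrix, put
\[
 Q_\vartheta(z)=\tr\big(\adj(\Delta(z)-E_+)\,\vartheta\,\adj(\Delta(z)-E_-)\,\vartheta\big),
\]
where $\adj$ is the adjugate. Call $\vartheta$ {\em balanced} if $\sum_v\vartheta_v=0$ and, when there is a coloring, also $\sum_v\chi_v\vartheta_v=0$.

\begin{definition}\label{def:adm}
The pair $(E_+,E_-)$ is {\em admissible} if
\begin{enumerate}
\item $E_+\neq\pm E_-$, and $D_+$ and $D_-$ are irreducible and coprime;
\item the only balanced $\vartheta$ for which $Q_\vartheta$ vanishes at all common zeros of $D_+$ and $D_-$ is $\vartheta=0$.
\end{enumerate}
\end{definition}

\subsection{The bilayer at high energies}

For phases $\gamma$ and $\kappa$ with $\sin\gamma\sin\kappa\neq0$, define
\begin{equation}\label{Epm}
 E_+(\gamma,\kappa)=d\cos\gamma-\sin\gamma\tan\tfrac\kappa2,\qquad
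 E_-(\gamma,\kappa)=d\cos\gamma+\sin\gamma\cot\tfrac\kappa2 .
\end{equation}

\begin{proposition}\label{prop:high}
Suppose that the pair $E_\pm(\kappa L,\kappa)$ is admissible for some real $\kappa$. Then statements (1) and (2) of Theorem~\ref{thm:main} hold for the length $L$.
\end{proposition}

\begin{proof}
{\slshape The limit.} Choose integers $n_j\to\infty$ with $n_jL\to0$ modulo $1$. Let $k_j=\kappa+2\pi n_j+o(1)$ be real, with $\lambda_j=k_j^2\notin\sigma_D$. If the coupling is not collinear, arrange also that it is not collinear at any $\lambda_j$. Multiply the matrix in~(\ref{D}) at $\lambda_j$ by $k_j^{-1}\sin\kappa L$, and conjugate each block by the rotation $O$ with first column $(1,1)^t/\sqrt2$. Denote the result by $H_j\otimes I_2+\bigoplus B_{v,j}$ and its determinant by $D_j$. The $B_{v,j}$ are real and symmetric, and by~(\ref{asymp}),
\[
 H_j\to\Delta,\qquad B_{v,j}\to-\diag(E_+,E_-),\qquad D_j\to D_+D_- .
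\]
All the $D_j$ and their limit have Newton polytope $2P_0$. Lemma~\ref{lem:closed} therefore gives $\nu(A)\le2$.

In the collinear case, Theorem~\ref{thm:collinear} and Lemma~\ref{lem:newton} give reducibility for every $\lambda\notin\sigma_D$, so $\nu(A)=2$. The squares of elements of $\Ll(P_0)$ form a Zariski-closed set that does not contain $D_+D_-$. Hence the two factors are distinct outside a discrete set of energies. This proves statement (1).

For statement (2), assume that the coupling is not collinear and that $\nu(A)=2$. Then every $D_j$ is reducible.

\smallskip
{\slshape Balancing the off-diagonal entries.} For real $\tau$ and $\tau'$, put
\[
 T_v=\exp\big(\tau J+\chi_v\tau'N(0)\big),
\]
omitting $\tau'$ if there is no coloring. Then $\det T_v=1$, and $T_v^tT_{v'}=I$ whenever $H_{vv'}\ne0$. Replacing each $B_{v,j}$ by $T_v^tB_{v,j}T_v$ therefore does not change $D_j$. Let $\theta_v$ be the off-diagonal entry of the new block. For the limiting blocks, the part of $\theta_v$ that is linear in $(\tau,\tau')$ is
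\[
 -(E_+-E_-)\tau-(E_++E_-)\chi_v\tau' .
\]
Here $E_+\ne\pm E_-$, and $\sum\chi_v=0$ because the lattice is regular. By the implicit function theorem, for large $j$ there are real $\tau_j,\tau'_j\to0$ for which $\theta=\theta^{(j)}$ is balanced.

The vector $\theta^{(j)}$ tends to zero, but it is not zero. Indeed, if there is no coloring, $\theta^{(j)}=0$ would make the $B_v(\lambda_j)$ commute, so that the $a_v(\lambda_j)$ would be equal. If there is a coloring, let $\phi$ and $\psi$ be the columns of the matrix $U=OT_v$ for $\chi_v=1$. For $\chi_v=-1$, the matrix $OT_v=(U^t)^{-1}$ has columns $J\psi$ and $-J\phi$. So $\theta^{(j)}=0$ would give~(\ref{phipsi}), and the coupling would be collinear at $\lambda_j$.

Pass to a subsequence along which $\theta^{(j)}/|\theta^{(j)}|$ converges to a balanced unit vector $\vartheta$. After reordering rows and columns,
\[
 D_j=\det\begin{bmatrix}M_j^+&\theta^{(j)}\\ \theta^{(j)}&M_j^-\end{bmatrix},
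\]
where $M_j^\pm$ is the sum of $H_j$ and a diagonal matrix, and $M_j^\pm\to\Delta-E_\pm$. Put $F_j^\pm=\det M_j^\pm\in\Ll(P_0)$. Expanding the Schur complement in powers of $\theta^{(j)}$ gives
\begin{equation}\label{second}
 \frac{D_j-F_j^+F_j^-}{|\theta^{(j)}|^2}\longrightarrow-Q_\vartheta .
\end{equation}
The comparison is made with $F_j^+F_j^-$ rather than $D_+D_-$ so that no lower bound on $|\theta^{(j)}|$ is needed.

\smallskip
{\slshape Comparing the two products.} Write $D_j=f_j^+f_j^-$, with neither factor a unit. After adjusting by monomials and passing to a subsequence, the Newton polytopes of the factors are independent of $j$. Normalize $f_j^+$ to have norm one. Then $f_j^-$ is bounded, since multiplication has no zero divisors, and one may assume that both factors converge. Their limits have product $D_+D_-$. By (F1), neither Newton polytope shrinks in the limit, so neither limit is a unit. After multiplying by fixed units and possibly interchanging the factors, $f_j^\pm\to D_\pm$ in $\Ll(P_0)$.

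Fix a linear functional $\ell$ with $\ell(D_+)=1$. Rescale the factors by reciprocal constants tending to $1$ so that $\ell(f_j^+)=\ell(F_j^+)$. With $u_j^\pm=f_j^\pm-F_j^\pm$, one has
\[
 D_j-F_j^+F_j^-=u_j^+f_j^-+u_j^-F_j^+ .
\]
The linear maps $(u^+,u^-)\mapsto u^+f_j^-+u^-F_j^+$ on $\ker\ell\times\Ll(P_0)$ converge to the map $(u^+,u^-)\mapsto u^+D_-+u^-D_+$. This map is injective: on its kernel $D_+$ divides $u^+$, so $u^+$ is a constant multiple of $D_+$ by (F1), and $\ell(u^+)=0$ forces $u^+=u^-=0$. It follows from~(\ref{second}) that $u_j^\pm/|\theta^{(j)}|^2$ are bounded. Along a further subsequence, they converge to Laurent polynomials $u^\pm$ with
\[
 -Q_\vartheta=u^+D_-+u^-D_+ .
\]
So $Q_\vartheta$ vanishes at all common zeros of $D_+$ and $D_-$. Admissibility gives $\vartheta=0$, which contradicts $|\vartheta|=1$.
\end{proof}

\subsection{Existence of admissible pairs}

\begin{proposition}\label{prop:open}
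The pair~(\ref{Epm}) is admissible for all $(\gamma,\kappa)$ in a nonempty open subset of the torus $(\RR/2\pi\ZZ)^2$.
\end{proposition}

\begin{proof}
In this proof, ``generic'' means that $(E_+,E_-)$ lies outside some algebraic curve. For fixed $\gamma$, the point~(\ref{Epm}) moves along the hyperbola
\[
 (E_+-d\cos\gamma)(E_--d\cos\gamma)=-\sin^2\gamma ,
\]
and these hyperbolas vary with $\gamma$. So a generic property holds on an open dense set of phases. Condition (1) of Definition~\ref{def:adm} is generic by Lemma~\ref{lem:free}.

For condition (2), write $\vartheta(x)=\sum_{\rho\in\Rr}\hat\vartheta(\rho)\rho^x$. In case (H), $\hat\vartheta(\rho)$ has two components, one for each color. Being balanced means that $\hat\vartheta(\rho)=0$ for $\rho=1$ and for the exceptional $\rho$ of Lemma~\ref{lem:free}(2), if it exists. Fix any other $\rho$, and suppose that $Q_\vartheta$ vanishes at the common zeros of $D_\pm$. It must be shown that $\hat\vartheta(\rho)=0$.

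Call $w$ {\em separated} if the $r$ numbers $\eps(\rho'w)$, $\rho'\in\Rr$, are distinct. Such points form a dense Zariski-open set. A {\em crossing} is a separated solution of
\begin{equation}\label{cross}
 \eps(w)=\eta(E_+),\qquad \eps(\rho w)=\eta(E_-).
\end{equation}
By Lemma~\ref{lem:free}(2), crossings exist generically. At a crossing, $D_+=D_-=0$. The matrix $\adj(\Delta-E_+)$ vanishes on all sectors except $w$, where it is a nonzero multiple of the adjugate of that block. The same holds for $\adj(\Delta-E_-)$ and the sector $\rho w$. Multiplication by the real function $\vartheta$ takes the first of these sectors to the second with coefficient $\hat\vartheta(\rho)$, and back with the conjugate coefficient.

In case (C), $Q_\vartheta$ at a crossing is therefore a nonzero multiple of $|\hat\vartheta(\rho)|^2$. One crossing suffices, and this case is complete.

In case (H), write $\hat\vartheta(\rho)=(y_1,y_2)$, and let $p_\rho$ and $p_\rho^*$ denote $p$ and $p^*$ evaluated at $\rho w$. At a crossing, $pp^*=E_+^2$ and $p_\rho p_\rho^*=E_-^2$. Assume $E_+E_-\neq0$, and put $t=pp_\rho^*/(E_+E_-)$. Then $Q_\vartheta$ is a nonzero multiple of
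\[
 \tr\left(\begin{bmatrix}E_+&p\\p^*&E_+\end{bmatrix}
 \begin{bmatrix}\bar y_1&0\\0&\bar y_2\end{bmatrix}
 \begin{bmatrix}E_-&p_\rho\\p_\rho^*&E_-\end{bmatrix}
 \begin{bmatrix}y_1&0\\0&y_2\end{bmatrix}\right)
 =E_+E_-\,(y_1+t^{-1}y_2)(\bar y_1+t\bar y_2).
\]
It follows that $y_1=y_2=0$ if the crossings provide three values of $t$, or two values of modulus one. Put $w_0=\rho_0=1$. There are two cases.

\smallskip
{\slshape The numbers $\rho_0,\rho_1,\rho_2$ are distinct.} In homogeneous coordinates, the first equation in~(\ref{cross}) is the cubic
\[
 (w_0+w_1+w_2)(w_0w_1+w_0w_2+w_1w_2)=E_+^2w_0w_1w_2,
\]
and the second is obtained by substituting $\rho_iw_i$ for $w_i$ and $E_-$ for $E_+$. On the triangle $w_0w_1w_2=0$, the cubics meet only at the three vertices, and they do so transversally. By B\'ezout's theorem, (\ref{cross}) has six solutions in $(\CC^*)^2$. Generically these are distinct and separated, because the map $w\mapsto(\eps(w),\eps(\rho w))$ sends its critical points and the non-separated points into a curve.

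The solutions with a given value of $t$ satisfy $p=\sigma p_\rho$ and $p^*=\sigma^*p_\rho^*$, where $\sigma=tE_+/E_-$ and $\sigma^*=E_+/(tE_-)$. That is,
\[
 \sum_i(1-\sigma\rho_i)w_i=0,\qquad \sum_i(1-\sigma^*\rho_i^{-1})w_i^{-1}=0 .
\]
The first equation defines a line. The second defines an irreducible conic unless $\sigma^*=\rho_i$ for some $i$, in which case its solutions in the torus lie on a line through the $i$-th vertex. The first line misses that vertex, since $\sigma\sigma^*=E_+^2/E_-^2\ne1$. So at most two solutions share a value of $t$, and $t$ takes at least three values.

\smallskip
{\slshape Two of the numbers $\rho_0,\rho_1,\rho_2$ are equal.} Let $\omega$ be their common value and $\rho_i$ the third number, and put $\delta=|\rho_i-\omega|^2\in(0,4]$. Then $p_\rho-\omega p=(\rho_i-\omega)w_i$ and $p^*_\rho-\bar\omega p^*=(\bar\rho_i-\bar\omega)w_i^{-1}$. Multiplying these shows that $Z=pp^*$, $Z'=p_\rho p_\rho^*$, and $Y=\omega pp_\rho^*$ satisfy
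\[
 Y^2-(Z+Z'-\delta)Y+ZZ'=0 .
\]
This surface is irreducible, since its discriminant $(Z-Z')^2-2\delta(Z+Z')+\delta^2$ is not a square. The functions $Z$ and $Z'$ are algebraically independent, so the images of the separated points cover the surface outside a curve. Generically, then, both roots $Y$ occur at crossings. Equivalently, both solutions $t$ of
\[
 \omega t+(\omega t)^{-1}=\frac{E_+^2+E_-^2-\delta}{E_+E_-}
\]
occur. They are distinct and of modulus one provided that
\begin{equation}\label{ineq}
 (|E_+|-|E_-|)^2<\delta<(|E_+|+|E_-|)^2 .
\end{equation}
Choose phases with $\sin\gamma\cos\gamma\neq0$ and $\cot\kappa=-3\cot\gamma$. There $E_+=-E_-$ and $E_\pm^2=1+8\cos^2\gamma>1$. In a neighborhood of this point, (\ref{ineq}) holds for each of the finitely many values of $\delta$. The generic phases in that neighborhood form the required open set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
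If $L$ is irrational, the line $\{(\kappa L,\kappa):\kappa\in\RR\}$ is dense in the torus. If $L=l_1/l_2$ in lowest terms, it meets each circle $\kappa=\mathrm{const}$ in $l_2$ equally spaced points and each circle $\gamma=\mathrm{const}$ in $l_1$ equally spaced points. So it meets the open set of Proposition~\ref{prop:open} unless $L$ belongs to a finite set of rational numbers. Proposition~\ref{prop:high} now gives statements (1) and (2).

It remains to treat the standard lattice with $L=1$ and $r$ odd. Here $E_\pm=(d+1)\cos\kappa\mp1$, so $E_-=E_++2$ and $E_+$ ranges over an interval. Condition (1) of Definition~\ref{def:adm} excludes finitely many values of $E_+$. For condition (2), it suffices to find, for each $\rho\ne1$, a crossing for all but finitely many $E_+$. Put
\[
 f(w)=\eps(\rho w)-\eps(w)-2=\sum_{i=1}^n\big((\rho_i-1)w_i+(\bar\rho_i-1)w_i^{-1}\big)-2 ,
\]
and let $V$ be an irreducible component of its zero set. It is enough to show that $\eps$ is not constant on $V$ and that no difference $g=\eps(\rho'w)-\eps(\rho''w)$, with $\rho'\neq\rho''$ in $\Rr$, vanishes identically on $V$. Number the coordinates so that $\rho_1\neq1$.

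Suppose that some other $\rho_i$ is not $1$. Then $f$ is irreducible. Otherwise the two roots of the quadratic $w_1f$ in $w_1$ would be monomials in the other variables, whereas their sum has at least three terms. If $f$ divides $g$ or $\eps-\mathrm{const}$, comparison of the extreme powers of $w_1$ shows that the quotient is constant. This is impossible for $g$, which has no constant term. For $\eps-\mathrm{const}$, it requires $\rho_1=\bar\rho_1$, which is false because $\rho_1$ has odd order.

Suppose instead that $\rho_i=1$ for all $i\geq2$. Then $V=\{w_1=\omega\}$, where
\[
 \omega\,(\rho_1-1)(1-\rho_1^{-1}\omega^{-2})=2,
\]
and $\eps$ is not constant on $V$ because $n\geq2$. If $g$ vanishes on $V$, then $\rho'$ and $\rho''$ differ only in the first coordinate, and $\rho_1'\rho_1''\omega^2=1$. Thus $\rho_1$ and $\rho_1^{-1}\omega^{-2}$ are roots of unity of odd order, different from $1$. For such a root $\xi$, the number $1-\xi$ divides the order of $\xi$ in the ring of algebraic integers. As $\omega$ is a unit, $2$ would divide an odd integer, which is impossible.
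\end{proof}

\section{General layers: Generic coupling in prescribed classes}\label{sec:general}

Now let $(\Go,\Ao)$ be any layer as in section~\ref{sec:bilayer}. Its lengths, potentials, and Robin constants are arbitrary and remain fixed.

\subsection{Composite layers}

A {\em cycle product} is a product $H_{v_1v_2}H_{v_2v_3}\cdots H_{v_lv_1}$, where $l\geq1$ and the $v_i\in W$ are distinct.

\begin{definition}
The layer is {\em composite} if, for each $\lambda$ at which $H$ is defined, all cycle products are polynomials in one Laurent polynomial $\zeta_\lambda(z)$.
\end{definition}

Layers with one vertex per period are composite, and so are colored layers with two. The Lieb and kagome lattices are not, since they have cycle products of length two that depend on $z_1$ alone and on $z_2$ alone. Nor is any layer whose quotient graph has no loops or multiple edges, since its cycle products are monomials whose exponents generate $\Pi$.

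\begin{theorem}\label{thm:generic}
Prescribe an asymmetry class $\mathcal C_v$ for each $v\in W$. There is an open dense subset of $\prod_v\mathcal C_v$ on which the following holds.
\begin{enumerate}
\item If the layer is not composite and the classes are not all equal, then $\nu(A)=1$.
\item If the layer is not composite and the classes are all equal, then $\nu(A)=2$.
\item If the layer is composite, then $\nu(A)\geq2$.
\end{enumerate}
\end{theorem}

The Kekul\'e example shows that statement (1) cannot be extended to all connecting potentials. The mechanism in statement (3) is the one found in~\cite{S,FLS}. The proof uses the following lemma, whose first step is an elementary case of a relation between cycle products and principal minors studied by Lin and Sturmfels~\cite{LSt}.

\begin{lemma}\label{lem:minors}
For each $\lambda$, the exponents of the cycle products do not all lie on one line through the origin, and some principal minor of $H(\lambda,\cdot)$ is nonconstant. If the layer is not composite, then two principal minors are algebraically independent for all $\lambda$ outside a discrete set.
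\end{lemma}

\begin{proof}
First, each nonzero cycle product $\pi$ is algebraic over the field generated by the principal minors. Those of length at most two belong to this field. If a longer cycle has a chord $\{v,v'\}$, then $\pi H_{vv'}H_{v'v}$ is a product of two shorter cycle products, and induction applies. If it has no chord, let $\pi'$ belong to the reversed cycle. Then $\pi\pi'$ is a product of cycle products of length two. The principal minor on the vertices of the cycle is $\pm(\pi+\pi')$ plus a polynomial in cycle products of length at most two. So $\pi$ satisfies a quadratic equation over the field.

Because $\Go$ is connected, the displacements of the cycles in its quotient generate $\Pi$. By (F1), each displacement lies in the Newton polytope of a cycle product. This proves the first assertion, and the previous paragraph then gives a nonconstant principal minor.

If no two principal minors are independent at some $\lambda$, the cycle products generate a field of transcendence degree one. By (F2) and Lemma~\ref{lem:generator}, they are polynomials in one Laurent polynomial. So for a layer that is not composite, two minors are independent at some energy. Their Jacobian matrix has rank two there, and by analyticity it has rank two outside a discrete set of energies.
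\end{proof}

\subsection{Irreducibility for a generic diagonal}

The next proposition is a fixed-energy counterpart of the results on Bloch varieties in~\cite{FL,Li}. The first paragraph of its proof is a standard argument, which also appears in~\cite{Li}.

\begin{proposition}\label{prop:diag}
Let $G(z)$ be an $m\times m$ matrix of Laurent polynomials. Suppose that $G_{ij}\ne0$ exactly when $G_{ji}\ne0$, that the graph defined by these entries is connected, and that two principal minors of $G$ are algebraically independent. Then
\[
 F(x,z)=\det\big(G(z)+\diag(x_1,\dots,x_m)\big)
\]
is irreducible in $\CC[z^\pm]$ for all $x$ in a nonempty Zariski-open subset of $\CC^m$.
\end{proposition}

\begin{proof}
The polynomial $F$ has degree one in each $x_i$. Its coefficients are the principal minors of $G$, and the coefficient of $x_1\cdots x_m$ is $1$. A factorization into non-units in $\CC[x][z^\pm]$ would therefore divide the $x_i$ into two nonempty sets. Choose $i$ and $j$ from different sets with $G_{ij}\ne0$, and extract the coefficient of the product of all the other variables. This would factor $(x_i+G_{ii})(x_j+G_{jj})-G_{ij}G_{ji}$ into a polynomial in $x_i$ and a polynomial in $x_j$, which is impossible. So $F$ is irreducible in $\CC[x][z^\pm]$.

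Let $K$ be the algebraic closure of $\CC(x)$. In $K[z^\pm]$, $F$ is not a unit, since it has a nonzero constant term and depends on $z$. By (F4), it suffices to rule out that $F$ is reducible there. Assume that it is.

Fix $i$, and let $K_i\subset K$ be the algebraic closure of the field generated by the $x_j$ with $j\neq i$. Write $F=x_iF_1+F_0$ and $\sigma_i=F_0/F_1$. By the first paragraph and Gauss's lemma, $F_0$ and $F_1$ are coprime in $K_i[z^\pm]$; in particular, $\sigma_i$ depends on $z$. By (F3), $\sigma_i=\Psi(f/g)$, where $f/g\in K_i(z)$ is indecomposable and in lowest terms. Coprimality gives
\begin{equation}\label{pencil}
 F=\text{unit}\cdot\prod_{t\in K:\ \Psi(t)=-x_i}(f-tg).
\end{equation}
The roots $t$ are distinct and transcendental over $K_i$. Hence the factors are irreducible over $K$, no two are associates, and all have the same Newton polytope.

Thus $F$ has two non-associate irreducible factors $\varphi_1$ and $\varphi_2$ with the same Newton polytope. Fix them independently of $i$. For each $i$, they are unit multiples of two of the factors in~(\ref{pencil}). The two units have the same exponent, because the Newton polytopes agree. So $\varphi_1/\varphi_2$ is a M\"obius function of $f/g$ over $K$, and
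\[
 \sigma_i\in K(\varphi_1/\varphi_2)\qquad\text{for every }i.
\]

The differentials $d_z\sigma_1,\dots,d_z\sigma_m$ are therefore nonzero and parallel. Their common direction does not depend on $x_i$, since $\sigma_i$ does not, and this is true for every $i$. Hence there is a nonzero rational one-form $\Omega$ in $z$ alone with $\Omega\wedge d_z\sigma_i=0$ for all $i$. Since
\[
 \frac{\partial}{\partial x_i}\,\frac{d_zF}{F}=-\frac{d_z\sigma_i}{(x_i+\sigma_i)^2},
\]
one has $\Omega\wedge d_zF=F\,\Omega'$, where the two-form $\Omega'$ is independent of $x$. The coefficient of $x_1\cdots x_m$ in this identity gives $\Omega'=0$. So the differential of every principal minor is parallel to $\Omega$, contrary to the algebraic independence of two of them.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:generic}}

The functions $a_v$ are fixed by the classes. Introduce independent variables $\beta_v$ and $y_v$, and put
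\[
 F(\lambda;\beta,y,z)=\det\Big(H(\lambda,z)\otimes I_2+\bigoplus_v\big(\beta_vI+y_vN(a_v(\lambda))\big)\Big).
\]
The dispersion function is obtained by setting $(\beta_v,y_v)=(h_v/s_v,1/s_v)$. Let $P^*$ be the convex hull of the exponents of $z$ that occur in $F$. Choose a real $\lambda_0$ at which $H$ is defined and at which none of the nonzero coefficients of $F$, and none of the nonzero differences $a_v-a_{v'}$, vanishes. If the layer is not composite, avoid also the discrete set in Lemma~\ref{lem:minors}.

Let $\mathcal U$ be a nonempty Zariski-open set of points $(\beta,y)$ at which $F(\lambda_0;\beta,y,\cdot)$ has Newton polytope $P^*$; it will be made smaller below. Let $\mathcal O\subset\prod\mathcal C_v$ consist of the potentials for which all $s_v(\lambda_0)$ are nonzero and the resulting point $(\beta,y)$ at $\lambda_0$ lies in $\mathcal U$. This set is open, by continuity of the spectral functions in the potential. It is also dense. Indeed, a small move of a Dirichlet eigenvalue makes $s_v(\lambda_0)\neq0$. The map $(s_v,b_v)\mapsto(\beta_v,y_v)$ is birational, and a product of Zariski-dense sets is Zariski dense. So Lemma~\ref{lem:arc}, applied to each connecting edge, provides arbitrarily close potentials in $\mathcal O$. For potentials in $\mathcal O$, one has $P_A=P^*$, and $\lambda_0$ is regular.

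Choose rotations $O_v$, depending only on $a_v(\lambda_0)$, that diagonalize the matrices $N(a_v(\lambda_0))$. In the variables $x_v^\pm=\beta_v\pm y_v\sqrt{1+a_v(\lambda_0)^2}$,
\[
 F(\lambda_0;\beta,y,z)=\det\big(G(z)+\diag(x_v^\pm)\big),\qquad G_{vv'}=H_{vv'}(\lambda_0,z)\,O_v^tO_{v'} .
\]

For statement (1), connectedness of the layer gives adjacent vertices $v$ and $v'$ with $a_v(\lambda_0)\ne a_{v'}(\lambda_0)$. The two real symmetric matrices $N$ do not commute, so they share no eigenvector, and all four entries of $O_v^tO_{v'}$ are nonzero. The four indices over $v$ and $v'$ thus lie in one component of the graph of $G$. Every other index is connected to them, because an orthogonal matrix has no zero row. Next, setting $x_v^+=x_v^-=x_v$ turns $F$ into $\det(H+\diag x)^2$. So for each $x\in\CC^W$, the function $\det(H+\diag x)$ is algebraic over the field generated by the principal minors of $G$. The principal minors of $H$ are linear combinations of these functions. By Lemma~\ref{lem:minors}, two principal minors of $G$ are therefore independent. Proposition~\ref{prop:diag} allows $\mathcal U$ to be chosen so that $D(\lambda_0,\cdot)$ is irreducible on $\mathcal O$. Hence $\nu(A)=1$.

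For statement (2), $F(\lambda_0;\beta,y,\cdot)$ is the product of the two polynomials $\det(H+\diag x^\pm)$. By Proposition~\ref{prop:diag} applied to $H$, one can choose $\mathcal U$ so that both are irreducible. Thus $\nu(A)\leq2$ on $\mathcal O$. The factorization persists for $\lambda$ near $\lambda_0$, and by continuity neither factor is a unit there. Lemma~\ref{lem:closed} gives $\nu(A)=2$.

For statement (3), each cycle of a permutation in the expansion of $F$ projects to a closed walk in $W$. So $F$ depends on $z$ only through the cycle products, and it is a polynomial in $\zeta_\lambda$. For $y=0$ and generic $\beta$, it equals $\det(H+\diag\beta)^2$, which has degree at least two in $\zeta_\lambda$ by Lemma~\ref{lem:minors}. Thus $P^*$ contains the Newton polytope of a polynomial of degree at least two in $\zeta_\lambda$. For potentials in $\mathcal O$ and regular $\lambda$, the Newton polytope of $D(\lambda,\cdot)$ is $P^*$, so its degree in $\zeta_\lambda$ is also at least two. Finally, $\zeta_\lambda$ has two linearly independent exponents, again by Lemma~\ref{lem:minors}, so no factor $\zeta_\lambda-\mathrm{const}$ is a unit. Hence $\nu(A)\ge2$. \qed

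\end{document}
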